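# A short proof of global $\Pi^2_n$-uniformization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffelner proved that $\Pi^2_n$-uniformization can be forced for all $n\ge1$ at once, preserving cardinals and adding no reals, both over $L$ and over a model of projective determinacy. His forcing includes an iteration of length $\aleph_{\omega+2}$ and codes information at every $\omega_n$. We prove both theorems with a single poset of size $\aleph_2$ whose conditions are countable. The construction uses only $\diamondsuit$, basic forcing, and a back-and-forth argument on trees of finite height.

## 1. Introduction

Let $\mathrm{HC}$ be the set of hereditarily countable sets, and let $\mathbb R=\omega^\omega$. A formula is $\Pi^2_n$ if it has the form $\forall X_1\exists X_2\cdots QX_n\,\psi$. Here the $X_i$ range over subsets of $\mathrm{HC}$, called *classes*, and $\psi$ is first order over $(\mathrm{HC},\in)$ with the class variables as predicates. In particular, $\Pi^2_0$ means first order. We write $\Pi^2_n[P]$ when a fixed class $P$ is allowed as an extra predicate. Definitions have no parameters unless we say otherwise.

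A *uniformization* of a relation on $\mathbb R$ is a function contained in the relation and having the same domain. The statement $\Pi^2_n$-UP says that every $\Pi^2_n$ relation on $\mathbb R$ has a $\Pi^2_n$ uniformization.

### Previous results

Steel obtained $\Pi^2_1$-UP from CH and the determinacy of certain open games of length $\omega_1$; see the account in [4, §1]. For all levels simultaneously, Hoffelner proved the following [4, Theorems 1.1 and 1.2].

**Theorem A.** *There is a cardinal-preserving set-forcing extension of $L$ which has the same reals as $L$ and satisfies $\Pi^2_n$-UP for every $n\ge1$.*

**Theorem B.** *Assume there are $\omega$ Woodin cardinals with a measurable cardinal above them, and let $\mathcal W=L(\mathbb R)^{M_\omega}$. Some forcing in $\mathcal W$ preserves cardinals, adds no reals, and forces PD, CH and $\Pi^2_n$-UP for every $n\ge1$.*

To my knowledge, the proof in [4] is the only previous one. It shoots clubs through every $\omega_n$ and then performs a mixed-support iteration with partial memory of length $\aleph_{\omega+2}$. The analysis uses bookkeeping, a preservation theorem for the stationary chain condition, term forcing, and iterated almost disjoint coding. It also needs a translation of $\Pi^2_n$ statements into statements about $H_{\omega_n}$, and formulas over $\mathrm{HC}$ that describe models of size $\aleph_{n-1}$.

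### What is new

We prove Theorems A and B without any of these tools. Both follow from the next result.

**Theorem 1.** *Assume ZFC, and let $\vec D=\langle D_\delta:\delta<\omega_1\rangle$ be a $\diamondsuit$-sequence. There is an $\aleph_2$-cc forcing of size $\aleph_2$ which adds no countable sequences of ordinals and forces that, for every $n\geq1$, every $\Pi^2_n$ relation on $\mathbb R$ has a $\Pi^2_n[\vec D]$ uniformization.*

Such a forcing preserves cardinals and $\mathrm{HC}$. By counting nice names, it also preserves the continuum function. Thus our model for Theorem A satisfies GCH, whereas the forcing of [4] increases $2^{\aleph_1}$.

The proof has three steps.

1. For a given forest, we add a copy whose nodes are classes and whose parent relation is first-order definable (§§2–3).
2. We choose the forest so that a $\Pi^2_n[\vec D]$ formula recognizes which roots of rank $n$ are "marked". A back-and-forth argument shows that marking more of these roots, or changing the marks at higher ranks, preserves true $\Pi^2_n$ statements (§4).
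3. Zorn's lemma then gives a marking which is itself the required uniformization (§5).

The passage to Theorem B is in §6. No result of [4] is used. The basic facts about forcing that we need are in [8].

### Sources of the ideas

The strategy of choosing the uniformizing values in the ground model, using a monotonicity property of a family of forcings, is Hoffelner's [4]. Section 6 also follows his treatment of $\mathcal W$. The new ingredients are the forcing and the proof of monotonicity.

Using a guessing principle to make generic objects the only solutions of a simple formula goes back to Jensen [6]. Friedman, Gitman and Kanovei [2] did this for trees of generic reals. Our marked trees are uncountably branching versions of the back-and-forth trees of Hirschfeldt and White [3]; see also [1]. The formulas that recognize marks follow a familiar recursion, used for projective coding in [5]. Lemma 8 is in the spirit of Steel's retagging lemma [10].

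## 2. A guessing sequence

Until the end of the proof of Theorem 1, fix a $\diamondsuit$-sequence $\vec D$. Thus $D_\delta\subseteq\delta$, and each $Z\subseteq\omega_1$ satisfies $Z\cap\delta=D_\delta$ for stationarily many $\delta$. Every subset of $\omega$ is some $D_\delta$, so CH holds and $|\mathrm{HC}|=\aleph_1$.

**Lemma 2.** *There are surjections $e_\delta:\omega\to\delta$ and sets $d_\delta\in\mathrm{HC}$, for $0<\delta<\omega_1$, with the following properties. The map $\delta\mapsto d_\delta$ is first-order definable over $(\mathrm{HC},\in,\vec D)$. For every $f:\omega_1^{<\omega}\to\mathrm{HC}$ there are stationarily many $\delta$ such that*
$$d_\delta=\{f(e_\delta{\restriction}k):0<k<\omega\}.\tag{1}$$

*Proof.* Use the usual coding of hereditarily countable sets by subsets of $\omega$. Let $c(\alpha)$ be the set coded by $D_\alpha$ if $D_\alpha$ is such a code, and $\varnothing$ otherwise. Then $c:\omega_1\to\mathrm{HC}$ is a definable surjection. Let $e_\delta$ be the first surjection $\omega\to\delta$ listed by $c$.

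Put $f_\delta=c[D_\delta]$. If $f_\delta$ is a function with domain $\delta^{<\omega}$, let $d_\delta=\{f_\delta(e_\delta{\restriction}k):0<k<\omega\}$. Otherwise let $d_\delta=\varnothing$.

Given $f$, regard it as a subset of $\mathrm{HC}$ and put $Z=c^{-1}[f]$. The sets $c[Z\cap\delta]$ and $f{\restriction}\delta^{<\omega}$ form two continuous increasing chains of countable sets with union $f$. They therefore agree on a club. Every $\delta>0$ in this club with $Z\cap\delta=D_\delta$ satisfies (1). ∎

For $0<\delta<\omega_1$, say that a pair $(v,w)$ of sequences is *guessed at $\delta$* if both have length at least $\delta$ and
$$d_\delta=\{(\xi,v(\xi),w(\xi)):\xi<\delta\}.$$
For classes $X,Y$ define
$$E(X,Y)\iff X,Y:\omega_1\to\mathrm{HC}\ \text{ and }(X,Y)\text{ is not guessed at any }\delta.$$
This formula is first order over $(\mathrm{HC},\in,\vec D)$.

## 3. Making a forest definable

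Put
$$R_n=\{(n,m,x,y):m<\omega,\ x,y\in\mathbb R\},\qquad R=\bigcup_{n\ge1}R_n.$$
A *node* is a finite sequence $\langle r,(i_1,\alpha_1),\dots,(i_l,\alpha_l)\rangle$ with $r\in R$, $i_j<2$ and $\alpha_j<\omega_2$. If $l=0$, we call the node a *root* and identify it with $r$. Any other node $s$ has a *parent* $s^-$, obtained by deleting its last entry, and $s$ is a *child* of $s^-$. A *forest* is a set of nodes that contains all roots and is closed under parents.

For $r\in R$, let $X_r$ be the constant $\omega_1$-sequence with value $r$.

**Definition.** Let $F$ be a forest. A condition $p\in\mathbb P(F)$ assigns to each $s\in F$ a sequence $p(s)$ of elements of $\mathrm{HC}$, subject to the following.

- If $r$ is a root, then $p(r)=X_r$.
- If $s$ is not a root, then $p(s)$ is countable and no longer than $p(s^-)$, and $(p(s^-),p(s))$ is not guessed at any $\delta$.
- The *support* $\operatorname{supp}p=\{s\in F\setminus R:p(s)\ne\varnothing\}$ is countable.

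Put $q\le p$ if $q(s)\supseteq p(s)$ for all $s$.

We identify a condition with its restriction to its support. Thus $\mathbb P(A)\subseteq\mathbb P(F)$ for forests $A\subseteq F$. Given a generic filter $G$, put $X_s=\bigcup_{p\in G}p(s)$, and let $\dot X_s$ be its canonical name.

**Lemma 3.**

(a) *Two conditions that agree on the intersection of their supports are compatible. The forcing $\mathbb P(F)$ is $\aleph_2$-cc and has size at most $\aleph_2$.*

(b) *If $A\subseteq F$ is a forest, then $\mathbb P(A)$ is a complete subforcing of $\mathbb P(F)$.*

(c) *The sequences $X_s$, for $s\in F$, have length $\omega_1^V$ and are pairwise distinct.*

*Proof.* (a) The parent of a node in a support is either a root or a member of that support. Hence the union of the two conditions is a condition. The chain condition now follows from CH and the $\Delta$-system lemma. The size is at most $\aleph_2^{\aleph_0}=\aleph_2$.

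(b) Restriction to $A$ is an order-preserving map $\mathbb P(F)\to\mathbb P(A)$ that fixes $\mathbb P(A)$ pointwise. Suppose $q\in\mathbb P(A)$ and $q\le p{\restriction}A$. Then $q\cup p{\restriction}(F\setminus A)$ is a condition below $p$ and $q$, because lengthening $p(s^-)$ does not affect the requirement at $s$.

(c) Fix $p$ and distinct nodes $s,t$. Let $\gamma<\omega_1$ be any ordinal greater than the lengths of all $p(u)$ with $u\in\operatorname{supp}p$. Let $a$ consist of $\operatorname{supp}p$ and all non-root nodes that are initial segments of $s$ or $t$.

Choose distinct $z_u\in\mathrm{HC}\setminus R$, for $u\in a$, which are not entries of any triple in the countable set $\bigcup_{0<\delta\le\gamma+1}d_\delta$. For $u\in a$, extend $p(u)$ to length $\gamma+1$ by repeating $z_u$. Each new initial segment of this sequence contains $z_u$, so no guess is created. The result is a condition below $p$. It forces that $X_s(\gamma)$ and $X_t(\gamma)$ are defined and different. ∎

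The next lemma says that $E$ defines exactly a copy of the parent relation of $F$.

**Lemma 4.** *The forcing $\mathbb P(F)$ adds no countable sequences of ordinals. In the extension,*
$$E(X,Y)\iff (X,Y)=(X_{s^-},X_s)\ \text{ for some }s\in F\setminus R.\tag{2}$$

*Proof.* Both assertions follow from one claim.

**Claim.** *Suppose $p$ forces that $\dot g:\omega\to\mathrm{Ord}$, that $\dot X,\dot Y:\omega_1^V\to\mathrm{HC}^V$, and that $(\dot X,\dot Y)\ne(\dot X_{s^-},\dot X_s)$ for every $s\in F\setminus R$. Then some $q\le p$ decides all values of $\dot g$ and forces that $(\dot X,\dot Y)$ is guessed at some $\delta$.*

Take a large regular $\theta$ and $N\prec H_\theta$ of size $\aleph_1$ such that $\omega_1\subseteq N$ and $F,\mathbb P(F),p,\dot g,\dot X,\dot Y\in N$. Let $\langle O_\xi:\xi<\omega_1\rangle$ list the sets in $N$ that are open and dense below $p$.

Choose conditions $p_u\in N$, for $u\in\omega_1^{<\omega}$, by recursion on the length of $u$. Let $p_\varnothing=p$. Let $p_{u^\frown\xi}\le p_u$ belong to $O_\xi$ and decide $\dot X(\xi)$ and $\dot Y(\xi)$. If the decided values are $a$ and $b$, put
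$$f(u^\frown\xi)=(\xi,a,b).$$
Also put $f(\varnothing)=\varnothing$.

Consider the countable $M\prec N$ that contain the six objects listed above and are closed under the maps $u\mapsto p_u$ and $O\mapsto\min\{\xi:O=O_\xi\}$. The ordinals $M\cap\omega_1$ for such $M$ include a club. By Lemma 2, we can fix such an $M$ for which $\delta=M\cap\omega_1$ satisfies (1).

Put $q_k=p_{e_\delta\restriction k}$. These conditions belong to $M$ and form a descending sequence. Since $e_\delta$ is onto $\delta$, the sequence meets every set in $M$ that is open and dense below $p$. In particular, it decides every value of $\dot g$. It also decides the values of $\dot X$ and $\dot Y$ below $\delta$, giving sequences $v,w$ of length $\delta$. By (1),
$$d_\delta=\{(\xi,v(\xi),w(\xi)):\xi<\delta\}.\tag{3}$$

Define $q(s)=\bigcup_k q_k(s)$. To prove the claim, it remains to check that $q$ is a condition.

Its support is countable and contained in $M$. Fix $s$ in the support. Each $q_k(s)$ has length less than $\delta$, and by Lemma 3(c) these lengths are cofinal in $\delta$. So $q(s)$ has length $\delta$, and $q(s^-)$ is at least as long. The pair $(q(s^-),q(s))$ is not guessed below $\delta$, since such a guess would already occur for some $q_k$.

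It remains to exclude a guess at $\delta$. By hypothesis, the conditions that force
$$(\dot X(\xi),\dot Y(\xi))\ne(\dot X_{s^-}(\xi),\dot X_s(\xi))$$
for some particular $\xi<\omega_1$ form an open set that is dense below $p$. This set belongs to $M$. So some $q_k$ lies in it, and by elementarity we may take $\xi<\delta$. Increasing $k$ until $q_k$ decides all four values, we obtain
$$(v(\xi),w(\xi))\ne(q(s^-)(\xi),q(s)(\xi)).$$
By (3), $(q(s^-),q(s))$ is not guessed at $\delta$. This proves the claim.

Since $X_{s^-}\ne X_s$, the claim applies below every condition when $\dot X$ and $\dot Y$ name the same constant sequence. Hence no countable sequence of ordinals is added, and $\omega_1$ and $\mathrm{HC}$ are unchanged. The claim and a density argument now give the forward implication in (2). The reverse implication follows from the definition of a condition and Lemma 3(c). ∎

## 4. Marked forests

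For each $U\subseteq R$ we build a forest $F_U$, starting from the roots. Each node receives a *rank* and is either *marked* or *unmarked*.

A root in $R_n$ has rank $n$, and it is marked if and only if it belongs to $U$. A node $s$ of rank $k$ has exactly the following children, all of rank $k-1$.

- If $k\ge2$, it has the unmarked children $s^\frown(0,\alpha)$, for $\alpha<\omega_2$.
- If $s$ is unmarked, it has the marked children $s^\frown(1,\alpha)$, for $\alpha<\omega_2$.

Unmarked nodes have rank at least $1$. Nodes of rank $0$ are therefore marked and have no children. Moreover,
$$\text{a node is marked if and only if it has no marked child.}\tag{4}$$
Write $\mathbb P_U=\mathbb P(F_U)$, and write $\Vdash_U$ for its forcing relation.

Let $\mu_0(X)$ be a tautology, and put
$$\mu_{k+1}(X)\iff\forall Y\,\bigl(E(X,Y)\rightarrow\neg\mu_k(Y)\bigr).$$
In prenex form, $\mu_k$ is a $\Pi^2_k[\vec D]$ formula.

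**Lemma 5.** *In an extension by $\mathbb P_U$, a node $s$ of rank $k$ is marked if and only if $\mu_k(X_s)$ holds.*

*Proof.* By Lemmas 3(c) and 4, $E(X_s,Y)$ holds exactly when $Y=X_t$ for a child $t$ of $s$. Now use (4) and induction on $k$. ∎

**Lemma 6.** *The trivial condition of $\mathbb P_U$ decides every statement with ground-model parameters.*

*Proof.* A permutation of $\omega_2$ acts on nodes through the entries $\alpha_j$. It induces an automorphism of $F_U$ fixing the roots, and hence an automorphism of $\mathbb P_U$. Given $p$ and $q$, some such automorphism moves the countable support of $p$ off that of $q$. By Lemma 3(a), the image of $p$ is compatible with $q$. So $\mathbb P_U$ is weakly homogeneous. ∎

We now compare different markings. Call a forest *small* if it has size $\aleph_1$. In particular, $R$ is small.

A *$k$-map from $F_U$ to $F_{U'}$* is a bijection $h:A\to B$ between small forests $A\subseteq F_U$ and $B\subseteq F_{U'}$ that fixes every root, commutes with taking parents, and satisfies the following.

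1. If $s$ has rank less than $k$, then $s$ is marked if and only if $h(s)$ is marked.
2. If $s$ has rank $k$ and is unmarked, then $h(s)$ is unmarked.

Such a map preserves ranks. The inverse of a $(k+1)$-map is a $k$-map.

The definition of $\mathbb P(A)$ uses only the roots and the parent relation. So $h$ induces an isomorphism $\mathbb P(A)\to\mathbb P(B)$, whatever it does to the marks. We write $hp$ and $h\tau$ for the images of conditions and names.

**Lemma 7.** *Let $k\ge1$, and let $h:A\to B$ be a $k$-map from $F_U$ to $F_{U'}$. If $A'$ is a small forest with $A\subseteq A'\subseteq F_U$, then $h$ extends to a $k$-map with domain $A'$.*

*Proof.* Wellorder $A'\setminus A$ so that parents precede their children, and define $h(s)$ by recursion. At each step at most $\aleph_1$ nodes have been used as values.

Suppose first that $s$ is marked and has rank less than $k$. Then $s^-$ is unmarked and has rank at most $k$, so $h(s^-)$ is unmarked. Let $h(s)$ be an unused node among its $\aleph_2$ marked children.

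Otherwise $s$ is unmarked or has rank at least $k$. In either case its rank is at least $1$, so $h(s^-)$ has rank at least $2$. Let $h(s)$ be an unused node among its $\aleph_2$ unmarked children.

In both cases, conditions 1 and 2 hold at $s$. ∎

**Lemma 8.** *Let $k\ge0$, and let $h:A\to B$ be a $k$-map from $F_U$ to $F_{U'}$. Let $p\in\mathbb P(A)$, and let $\vec\tau$ be a finite sequence of $\mathbb P(A)$-names for classes. For every $\Pi^2_k$ formula $\varphi$, with real parameters allowed,*
$$hp\Vdash_{U'}\varphi(h\vec\tau)\quad\Longrightarrow\quad p\Vdash_U\varphi(\vec\tau).$$

*Proof.* We use induction on $k$, simultaneously for all $U,U',h,p$ and $\vec\tau$.

Let $k=0$. All the extensions involved have the same $\mathrm{HC}$, so the truth of $\varphi(\vec\tau)$ depends only on the values of $\vec\tau$. By Lemma 3(b), we may replace $\Vdash_U$ and $\Vdash_{U'}$ by the forcing relations of $\mathbb P(A)$ and $\mathbb P(B)$. The assertion follows because $h$ is an isomorphism between these posets.

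Now let $h$ be a $(k+1)$-map, and write $\varphi$ as $\forall Z\,\neg\psi$ with $\psi$ a $\Pi^2_k$ formula. Suppose that $p$ does not force $\varphi(\vec\tau)$. Then there are $q\le p$ in $\mathbb P_U$ and a nice name $\sigma$ for a subset of $\mathrm{HC}$ such that
$$q\Vdash_U\psi(\sigma,\vec\tau).$$
Since $|\mathrm{HC}|=\aleph_1$ and $\mathbb P_U$ is $\aleph_2$-cc, the name $\sigma$ involves at most $\aleph_1$ conditions. So there is a small forest $A'$, with $A\subseteq A'\subseteq F_U$, such that $q\in\mathbb P(A')$ and $\sigma$ is a $\mathbb P(A')$-name.

Extend $h$ to $A'$ by Lemma 7. Its inverse is a $k$-map from $F_{U'}$ to $F_U$. The induction hypothesis for $h^{-1}$ gives
$$hq\Vdash_{U'}\psi(h\sigma,h\vec\tau).$$
Since $hq\le hp$, the condition $hp$ does not force $\varphi(h\vec\tau)$. ∎

## 5. Proofs of Theorems 1 and A

For $n\ge1$, list the $\Pi^2_n$ formulas with free variables $x,y$ as $\langle\varphi_{n,m}:m<\omega\rangle$. For $U\subseteq R$ put
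$$\Gamma_n(U)=\{(n,m,x,y)\in R_n:\ \Vdash_U\varphi_{n,m}(x,y)\}.$$
This definition is uniform in $n$ and $U$, because second-order truth over $\mathrm{HC}$ is truth in a set structure. We have the following monotonicity property.

> **(M)** If $U$ and $U'$ contain the same roots of rank less than $n$, and $U'\cap R_n\subseteq U$, then $\Gamma_n(U')\subseteq\Gamma_n(U)$.

Indeed, the identity on $R$ is then an $n$-map from $F_U$ to $F_{U'}$. Apply Lemma 8 to the trivial condition.

**Proof of Theorem 1.** We choose $U_n\subseteq R_n$ by recursion on $n$. Let $U_{<n}$ be the union of the sets already chosen. Call $Q\subseteq R_n$ *good* if

- for all $m$ and $x$ there is at most one $y$ with $(n,m,x,y)\in Q$, and
- $Q\subseteq\Gamma_n(U_{<n}\cup Q)$.

The empty set is good. By (M), the union of a chain of good sets is good. By Zorn's lemma, let $U_n$ be a maximal good set.

Put $U=\bigcup_nU_n$. Applying (M) in both directions gives
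$$U_n\subseteq\Gamma_n(U_{<n}\cup U_n)=\Gamma_n(U).$$
If $(n,m,x,y)\in\Gamma_n(U)$, then $(n,m,x,y')\in U_n$ for some $y'$. Otherwise $U_n\cup\{(n,m,x,y)\}$ would be good by (M), contradicting maximality. Thus, for all $n$ and $m$,
$$\{(x,y):(n,m,x,y)\in U\}\quad\text{uniformizes}\quad\{(x,y):(n,m,x,y)\in\Gamma_n(U)\}.\tag{5}$$

Force with $\mathbb P_U$. Since $|F_U|=\aleph_2$, Lemmas 3 and 4 show that this poset has size $\aleph_2$, is $\aleph_2$-cc, and adds no countable sequences of ordinals.

There are no new reals. So, by Lemma 6, the relation on the right of (5) is exactly the one defined by $\varphi_{n,m}$ in the extension. By Lemma 5, the relation on the left is defined there by
$$\mu_n\bigl(X_{(n,m,x,y)}\bigr).$$
The constant sequence $X_{(n,m,x,y)}$ is first-order definable from $x$ and $y$, so this is a $\Pi^2_n[\vec D]$ definition. ∎

**Proof of Theorem A.** In $L$, Jensen's canonical $\diamondsuit$-sequence $\vec D$ is first-order definable over $(\mathrm{HC},\in)$. See [7], or take $S=\varnothing$ in Lemma 9 below. Apply Theorem 1 to this sequence. Since $\mathrm{HC}$ is unchanged, the same formula defines $\vec D$ in the extension. Hence every $\Pi^2_n[\vec D]$ relation there is $\Pi^2_n$. ∎

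## 6. Projective determinacy

For Theorem B we need a sufficiently definable $\diamondsuit$-sequence in $\mathcal W$. We begin with the standard relativization of Jensen's argument.

**Lemma 9.** *If $V=L[S]$ with $S\subseteq\omega_1$, then some $\diamondsuit$-sequence is first-order definable over $(\mathrm{HC},\in,S)$.*

*Proof.* Given $\langle D_\xi:\xi<\delta\rangle$ with $\delta$ a limit ordinal, call $(Z,C)$ a *counterexample at $\delta$* if $Z\subseteq\delta$, $C$ is club in $\delta$, and $Z\cap\xi\ne D_\xi$ for all $\xi\in C$.

For $\delta<\omega_1$, let $D_\delta$ be the first component of the least counterexample at $\delta$ in $L_{\omega_1}[S\cap\delta]$, in the canonical order of that hierarchy. If there is none, or $\delta$ is not a limit ordinal, let $D_\delta=\varnothing$. This recursion is first order over $(\mathrm{HC},\in,S)$.

Suppose $\vec D$ is not a $\diamondsuit$-sequence, and let $(Z,C)$ be the least counterexample at $\omega_1$ in $L[S]$. Take a large regular $\theta$ and a countable $M\prec(L_\theta[S],\in,S)$ containing $\vec D,Z,C$. Put $\delta=M\cap\omega_1$, so that $\delta\in C$. By condensation, $M$ collapses to $L_\beta[S\cap\delta]$ for some countable $\beta$. The image $(Z\cap\delta,C\cap\delta)$ of $(Z,C)$ is the least counterexample at $\delta$ in this level, and hence in $L_{\omega_1}[S\cap\delta]$. Thus $D_\delta=Z\cap\delta$, contradicting $\delta\in C$. ∎

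Assume the hypothesis of Theorem B. We use the same two published facts about $M_\omega$, the canonical inner model with $\omega$ Woodin cardinals, as [4] does.

- **(F1)** $M_\omega$ satisfies PD, since infinitely many Woodin cardinals imply PD (Martin and Steel [9]).
- **(F2)** The order of construction of $M_\omega$ gives a wellorder $\lhd$ of its reals of type $\omega_1^{M_\omega}$. This order is defined over $\mathcal W$ by a $\Sigma_1$ formula $\chi(x,y,\mathbb R)$ whose only parameter is the set of reals (Steel [11]; for the definability see the paragraph after Corollary 7.21).

**Proof of Theorem B.** The models $\mathcal W$ and $M_\omega$ have the same reals and hence the same $\omega_1$. Work in $\mathcal W$, which contains $\lhd$ by (F2). Let $\langle x_\xi:\xi<\omega_1\rangle$ be the $\lhd$-increasing enumeration of the reals, and put
$$S=\{\omega\cdot\xi+2^i3^j: x_\xi(i)=j\}\subseteq\omega_1.$$
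The inner model $L[S]$ contains every real, so $\mathcal W=L[S]$. In particular, $\mathcal W$ satisfies ZFC. The set $S$ is first-order definable over $(\mathrm{HC},\in,\lhd)$. By Lemma 9, so is some $\diamondsuit$-sequence.

Apply Theorem 1 to this sequence, and work from now on in the extension $\mathcal W[G]$. It has the same cardinals and reals as $\mathcal W$. So it satisfies CH and, by (F1), PD. Every $\Pi^2_n$ relation has a $\Pi^2_n[\lhd]$ uniformization. It remains to eliminate $\lhd$.

We still have $L(\mathbb R)=\mathcal W$. By (F2), a class $B$ equals $\lhd$ if and only if

> $B$ is a strict linear order of $\mathbb R$, and some level $L_\alpha(\mathbb R)$ with $\mathbb R\in L_\alpha(\mathbb R)$ satisfies $\chi(x,y,\mathbb R)$ for all $(x,y)\in B$.

This is a $\Sigma_1$ statement $\sigma(B,\mathrm{HC})$ of set theory. By the Löwenheim–Skolem theorem, the Mostowski collapse and upward absoluteness, it is true if and only if it holds in a transitive set of size $|\mathrm{HC}|$ having $B$ and $\mathrm{HC}$ as elements.

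Copy such a set onto $\mathrm{HC}$. We see that $B={\lhd}$ if and only if there are a relation $\varepsilon$ on $\mathrm{HC}$, a function $j:\mathrm{HC}\to\mathrm{HC}$, and points $b,c\in\mathrm{HC}$ such that:

- $\varepsilon$ is extensional and has no infinite descending sequence;
- for each $a\in\mathrm{HC}$, the set of $\varepsilon$-predecessors of $j(a)$ is $j[a]$;
- the sets of $\varepsilon$-predecessors of $b$ and $c$ are $j[B]$ and $j[\mathrm{HC}]$, respectively;
- $(\mathrm{HC},\varepsilon)\models\sigma(b,c)$.

For the reverse implication, note that the transitive collapse of such an $\varepsilon$ sends $j(a)$ to $a$, by $\in$-induction. It therefore sends $b$ to $B$ and $c$ to $\mathrm{HC}$.

Since $\mathrm{HC}$ is closed under $\omega$-sequences, the existence of $b,c$ satisfying these conditions is a first-order statement $\rho(B,\varepsilon,j)$. A $\Pi^2_n[\lhd]$ formula $\varphi(x,y,\lhd)$ with $n\ge1$ is therefore equivalent to
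$$\forall B\,\forall\varepsilon\,\forall j\,\bigl(\rho(B,\varepsilon,j)\rightarrow\varphi(x,y,B)\bigr).$$
Merging the leading universal class quantifiers by pairing gives a $\Pi^2_n$ formula. So $\mathcal W[G]$ satisfies $\Pi^2_n$-UP for every $n\ge1$. ∎
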